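# The coding hierarchy of homogeneous structures: three binary classes, but unbounded width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every NIP structure homogeneous in a finite binary language is trace definable in $(\mathbb Q,<)$. This settles Walsberg's conjecture that there are only three binary finitely homogeneous structures up to trace equivalence. It follows that collapse of indiscernibles indexed by an $\aleph_0$-categorical Ramsey structure, of any arity, gives no dividing line strictly between stability and NIP. In contrast, the full hierarchy contains every finite partial order and an antichain of size $2^{\aleph_0}$. This strengthens the arity and non-linearity theorems of Meir, Papadopoulos and Touchard and answers two of their questions.

## 1. Introduction

Theories are complete with infinite models. Homogeneous structures are countably infinite, in countable relational languages. A homogeneous structure is *finitely homogeneous* if its language is finite, and *binary* if all its relations have arity at most two. A *Ramsey structure* is an $\aleph_0$-categorical homogeneous structure whose age has the Ramsey property for embeddings.

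We write $\bar a\equiv\bar b$ for equality of types. A structure is *$m$-ary* if, in models of its theory, the type of a tuple is determined by the types of its subtuples of length at most $m$.

We say that $N$, or its theory, *codes* $I$, written $I\preceq N$, if there are a model $N'$ of $\operatorname{Th}(N)$, a map $f:I\to (N')^d$ and parameter-free formulas $\varphi_R$ such that
$$I\models R(\bar a)\iff N'\models\varphi_R(f\bar a)$$
for every relation $R$ of $I$, including equality. For finitely homogeneous $I$ this is Walsberg's *trace definability*. Two structures are *equivalent* if each codes the other.

A theory *collapses $I$-indiscernibles* if there is no map $f$ from $I$ to a finite power of one of its models such that
$$\bar a\equiv\bar b\iff f\bar a\equiv f\bar b.\tag{1}$$

### Previous results

Meir, Papadopoulos and Touchard [MPT], extending Guingona and Hill [GH], proved the following.

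**Collapse theorem.** *A theory collapses indiscernibles indexed by a Ramsey structure $I$ if and only if it does not code $I$. If it codes $I$, the coding map can be chosen to satisfy (1).*

They deduced an **arity theorem**: a finitely homogeneous Ramsey reduct of an $m$-ary $\aleph_0$-categorical homogeneous structure is $m$-ary. They also proved a **non-linearity theorem**: the ordered random graph and the convexly ordered binary branching $C$-relation are $\preceq$-incomparable. They asked for the width of the hierarchy, and whether there are $\mathrm{NIP}_m$ Ramsey structures that are not $m$-ary [MPT, §6].

A theory codes $(\mathbb Q,<)$ exactly when it is unstable, and codes the random graph exactly when it has IP [W2, Theorem A]. Walsberg conjectured that every binary finitely homogeneous structure is equivalent to a pure set, to $(\mathbb Q,<)$, or to the random graph ([W1]; [W2, Conjecture 2.11(2)]). He proved that the stable ones are equivalent to a pure set and that those with IP are equivalent to the random graph.

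The unstable NIP case is left open there and in [BBM, §6]. The strongest structural results I know in that case are Simon's rank one classification [S2] and the coordinatisation and distal expansion theorems of Onshuus and Simon [OS].

### New results

**Theorem 1.** *Every binary finitely homogeneous NIP structure is coded in $(\mathbb Q,<)$. Hence every binary finitely homogeneous structure is equivalent to a pure set, to $(\mathbb Q,<)$, or to the random graph.*

This turns the arity theorem for $m=2$ into a classification.

**Theorem 2.** *For a Ramsey structure $I$, the following are equivalent.*

1. *$I$ is coded in a $2$-ary structure (for example, it is a reduct of one).*
2. *Every theory that collapses $I$-indiscernibles is NIP.*
3. *The theories that collapse $I$-indiscernibles are exactly the stable theories, or exactly the NIP theories.*

*The first alternative in 3 holds if and only if $I$ is $2$-ary and NIP. In that case, for some $d$, there is a $\emptyset$-definable total preorder on $I\times\{1,\dots,d\}$ from which all relations of $I$ are quantifier-free definable.*

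The last theorem replaces the incomparable pair of [MPT] and answers both questions above.

**Theorem 3.**

- **(a)** *Every finite partial order embeds in the $\preceq$-order of finitely homogeneous Ramsey structures.*
- **(b)** *For every $m$, some finitely homogeneous NIP Ramsey structure is not coded in any $m$-ary structure.*
- **(c)** *There are $2^{\aleph_0}$ pairwise $\preceq$-incomparable NIP Ramsey structures. Thus, for countable languages, the width of the hierarchy is exactly $2^{\aleph_0}$.*

Part (c) uses infinite languages and, as in [MPT], parameter-free codings. I do not know whether there is an infinite antichain of finitely homogeneous structures.

## 2. Cells and their ages

Until Theorem 1 is proved, $M$ is binary, finitely homogeneous and NIP.

The *colour* of a pair is $c(x,y)=\operatorname{tp}(x,y)$. There are finitely many colours. The *pattern* of $x$ on $\bar y$ is $(c(x,y_i))_i$. Two elements *agree on* $Z$ if they have the same pattern on $Z$. By NIP and the Sauer–Shelah lemma, fix $\nu\ge1$ such that:

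**(N)** For $n\ge\nu$, there are fewer than $2^n$ patterns on any $n$-tuple.

Parameter sets $A,B$ are always finite, and $G_A$ is the pointwise stabiliser of $A$ in $\operatorname{Aut}(M)$. An *$A$-cell* is an orbit of $G_A$ on $M$. Since $M$ is binary and homogeneous, we have:

**(B)** If $\bar u\equiv\bar v$ and $u_i,v_i$ lie in the same $A$-cell for every $i$, then some $g\in G_A$ maps $\bar u$ to $\bar v$.

Likewise, a nonempty intersection of an $A$-cell and a $B$-cell is an $(A\cup B)$-cell.

In a tuple of cells $(p_1,\dots,p_k)$, all cells are over the same set. Its *age* records, for every sequence $i_1,\dots,i_n$, the types over $\emptyset$ realised in $p_{i_1}\times\dots\times p_{i_n}$. Its *$\kappa$-age* is the part with $n\le\kappa$.

Suppose that the $p_i$ are $A$-cells and $p_i'\subseteq p_i$ are $B$-cells, where $B\supseteq A$. We call $(p_i')_i$ *full* in $(p_i)_i$ if their ages are equal. In that case:

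**(F)** For finite sets $X_i\subseteq p_i$, some $g\in G_A$ maps each $X_i$ into $p_i'$ and fixes each $X_i\cap p_i'$ pointwise.

Indeed, equality of ages and (B) let us move the sets into the $p_i'$. Applying (B) over $B$ then returns the points of $X_i\cap p_i'$ to their places.

Our first goal is to show that there are only finitely many ages.

Call a colour $\delta$ *long* if some infinite sequence satisfies $c(z_s,z_t)=\delta$ for all $s<t$. Such a sequence is indiscernible. A *$\delta$-chain* is a tuple with the type of one of its finite increasing subsequences. The *word* of $a$ on a chain $\bar z$ is $(c(z_i,a))_i$. Let $\mathcal L_\delta$ be the set of all such words. It is closed under taking subsequences, which we call subwords. By NIP, there is a uniform bound $L$ on the number of changes of letter in these words.

By homogeneity, each word of $\mathcal L_\delta$ is realised on every $\delta$-chain of that length. Also, if the word of $a$ on a nonempty chain is a subword of $w\in\mathcal L_\delta$, then the chain can be extended correspondingly so that $a$ has word $w$.

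The next lemma is a case of Simon's finite–co-finite theorem [S1]. We give a direct proof, adapting his idea of domination.

**Lemma 4.** *If $\xi\ne\eta$, then $\xi^m\eta^m\xi^m\notin\mathcal L_\delta$ for some $m$.*

*Proof.* Suppose otherwise. Let $k\ge1$ be maximal such that $\xi^l(\eta\xi^l)^k\in\mathcal L_\delta$ for all $l$. Let $\bar\delta$ be the reverse of the colour $\delta$. Choose a longest sequence of colours $e_1,\dots,e_r\ne\bar\delta$, possibly empty, such that
$$w_l=\delta^l\,\bar\delta^l e_1\bar\delta^l\cdots e_r\bar\delta^l\in\mathcal L_\delta\quad\text{for all }l.$$
Both maxima exist because of the bound $L$.

*Claim.* For some $l\ge1$ the following holds. If $z$ has word $w_l$ on a chain $H$, and $a$ has constant colour $\xi$ on $H$, then $c(z,a)\ne\eta$.

Otherwise, for any $m$, take a counterexample with $l=(k+1)m$. Extend $H$ by inserting $u_1,\dots,u_k$ into its last block of length $l$, at intervals of $m$, with $c(u_i,a)=\eta$. There are two cases.

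- If $c(u_i,z)=\bar\delta$ for all $i$, then the first block, followed by $z$ and the enlarged last block, is a chain. The word of $a$ on it contains $\xi^m(\eta\xi^m)^{k+1}$.
- Otherwise, the word of $z$ on the enlarged $H$ contains $w_m e\bar\delta^m$ for some $e\ne\bar\delta$.

One of these finitely many alternatives occurs for infinitely many $m$. This contradicts the maximality of $k$ or of $r$, and proves the claim.

Fix $l$ as in the claim and $m>L$. Take a chain $HR_1\cdots R_m$ with $|H|=l$ and $|HR_i|=|w_l|$. Let $R_i^\circ$ be $R_i$ without the positions corresponding to $e_1,\dots,e_r$. Choose $z_1,\dots,z_m$ successively so that $z_i$ has word $w_l$ on $HR_i$ and
$$H\,z_1\cdots z_i\,R_1^\circ\cdots R_i^\circ\,R_{i+1}\cdots R_m$$
is a chain. This is possible because the conditions on $z_i$ prescribe a subword of some $w_{l'}$ on the preceding chain.

By our supposition, some $a$ has colour $\eta$ on all the $z_i$, and colour $\xi$ on $H$ and all the $R_i^\circ$. By the claim, its word is nonconstant on each $R_i$. This gives more than $L$ changes on the original chain, a contradiction. ∎

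**Lemma 5.** *There is $\kappa$ such that the age of any tuple of cells is determined by its $\kappa$-age. In particular, for each $k$ there are finitely many ages of $k$-tuples of cells.*

*Proof.* We first bound the size of a minimal unsolvable finite system of conditions $c(z,a_j)=\xi_j$ in one unknown $z$.

For each condition, choose an element satisfying all the others. Put $h=L+3$. A colour with arbitrarily long finite monochromatic sequences is long. So, if the system is large enough, Ramsey's theorem gives $2h$ of the chosen elements forming a $\delta$-chain $z_1,\dots,z_{2h}$ for some long $\delta$. Extend this chain to an indiscernible sequence $(z_t)_{t\in\mathbb Q}$ in $M$.

The set $T_j=\{t:c(z_t,a_j)=\xi_j\}$ has at most $L+1$ convex components and contains all but at most one of $1,\dots,2h$. It is therefore infinite both below $h$ and above $h+1$. By Lemma 4, it contains all but finitely many points of $(h,h+1)$. So some $t$ belongs to every $T_j$, and the system is solvable, a contradiction.

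Thus there is $\kappa\ge2$ such that a finite system is solvable whenever all its subsystems of fewer than $\kappa$ conditions are.

Now let two tuples of cells, the first over $A$, have the same $\kappa$-age. Copy a finite tuple from the second into the first, one entry at a time. The next entry must have prescribed colours to $A$ and to the entries already copied. Any subsystem of fewer than $\kappa$ of these conditions is solvable, by equality of $\kappa$-ages and (B). So the copying can continue. By symmetry, the ages are equal. ∎

## 3. Full pairs

Let $p,q$ be $B$-cells. A set $P$ *decides* $(p,q)$ if, for all $x\in p$ and $y\in q$, there is a finite $Z\subseteq P$ such that
$$c(x',y')=c(x,y)$$
whenever $x'\in p$ agrees with $x$ on $Z$ and $y'\in q$ agrees with $y$ on $Z$.

Conjugating by $G_{B\cup Z}$, it suffices to check this with $x'=x$, or alternatively with $y'=y$. Consequently, if $P$ decides $(t,q)$ and the $B$-cell $t$ decides $(p,q)$, then $P$ decides $(p,q)$. By (B), whether $t$ decides $(p,q)$ depends only on the age of $(t,p,q)$.

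Write
$$\operatorname{Pat}(P,q)=\{\operatorname{tp}(x,\bar y):x\in P,\ \bar y\text{ a finite tuple from }q\}.$$

**Lemma 6.** *Let $p,q$ be $B$-cells and let $P$ be a union of $B$-cells. If $\operatorname{Pat}(P,q)=\operatorname{Pat}(p,q)$, then $P$ decides $(p,q)$.*

*Proof.* By (B), $P$ and $p$ realise the same patterns on each finite subset of $q$. Suppose that the conclusion fails at a pair of colour $\xi$. By invariance, it fails at every pair of that colour in $p\times q$.

Choose $z_0\in P$ such that $D=\{y\in q:c(z_0,y)=\xi\}$ is nonempty. By (N), there is a largest $n\ge0$ such that elements of $D$ have at least $2^n$ patterns on some $\bar z\in P^n$. Let $W\subseteq D$ consist of $2^n$ elements with distinct patterns on $\bar z$.

Take $x\in p$ agreeing with $z_0$ on $W$. For each $w\in W$, failure at $(x,w)$ gives $w'\in q$ that agrees with $w$ on $z_0\bar z$ and has $c(x,w')\ne\xi$. In particular, $w'\in D$. Take $z\in P$ agreeing with $x$ on all the $w$ and $w'$. These $2^{n+1}$ elements of $D$ have distinct patterns on $\bar zz$, contradicting maximality. ∎

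**Lemma 7.** *Let $(p',q')$ be full in $(p,q)$. For every $x\in p$ and $y\in q'$ there is a finite $Z\subseteq p'$ such that $c(x,y')=c(x,y)$ for all $y'\in q$ agreeing with $y$ on $Z$.*

*Proof.* Let $p,q$ be $A$-cells and $p',q'$ be $B$-cells. Suppose that the statement fails at $(x,y)$. Let $\xi=c(x,y)$, and let $p^0$ be the $B$-cell of $x$. Then it fails at every pair of colour $\xi$ in $p^0\times q'$, and every element of $q'$ belongs to such a pair.

Give $q$ the topology generated by the sets $\{y:c(x,y)=\gamma\}$, for $x\in p$ and colours $\gamma$. Among all somewhere dense subsets of $q$, definable or not, choose $S$ realising the fewest types of $\nu$-tuples. Let $U$ be a nonempty open set in which $S$ is dense.

Let $n$ be $\nu$ times the number of $B$-cells. Choose $\bar y\in U^n$ on which $p$ realises as many patterns as possible. Take a finite $Z\subseteq p$ that realises all these patterns and is large enough that
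$$U_i=\{y\in q:y\text{ agrees with }y_i\text{ on }Z\}\subseteq U\quad\text{for all }i.$$
By maximality, $p$ realises exactly the same patterns on every tuple in $\prod_iU_i$. Hence no function $c(x,\cdot)$ with $x\in p$ is nonconstant on $\nu$ of the $U_i$. Otherwise, varying the tuple would give $2^\nu$ patterns on a $\nu$-subtuple of $\bar y$, contrary to (N).

By (F), after replacing $B,p',q',p^0$ by their images under an element of $G_A$, we may assume that $Z\subseteq p'$ and that $\bar y$ lies in $q'$. If $x\in p^0$ and $c(x,\cdot)$ takes the value $\xi$ on $U_i$, then it is nonconstant there. Otherwise $Z$ would witness the statement for the pair $(x,y_i)$, which has colour $\xi$. Thus:

$(*)$ For $x\in p^0$, the function $c(x,\cdot)$ takes the value $\xi$ on fewer than $\nu$ of the $U_i$.

Choose $x_i\in p^0$ with $c(x_i,y_i)=\xi$. The set $\{y\in S\cap U_i:c(x_i,y)=\xi\}$ is somewhere dense. A finite union of nowhere dense sets is nowhere dense, so its intersection $S_i$ with some $B$-cell is somewhere dense. After reindexing, $S_1,\dots,S_\nu$ lie in the same $B$-cell.

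Pick $w_i\in S_i$ for $i\le\nu$. By the minimality of $S$, some tuple $\bar w'$ from $S_1$ has the same type as $\bar w$. By (B), some $g\in G_B$ maps $\bar w'$ to $\bar w$. Then $gx_1\in p^0$ has colour $\xi$ to every $w_i$, contradicting $(*)$. ∎

**Lemma 8.** *Let the pair of $B$-cells $(p',q')$ be full in $(p,q)$. Let $Q$ be the union of all $B$-cells $q''$ such that $(p',q'')$ is full in $(p,q)$. For all finite tuples $\bar x$ from $p$ and $\bar y$ from $Q$, there is $\bar y'$ from $q'$ with $\bar x\bar y\equiv\bar x\bar y'$.*

*Proof.* Apply Lemma 7 to each of the pairs $(p',q'')$. This gives a finite $Z\subseteq p'$ such that any element of $q$ agreeing with $y_i$ on $Z$ also agrees with $y_i$ on $\bar x$. By (F), move $\bar y$ into $q'$ while fixing $Z$. The image $\bar y'$ works because $M$ is binary. ∎

To picture the next lemma, let $p=q$ be a product of two dense orders, and let $p',q'$ be two boxes, one above the other. Any finite configuration can be pulled apart vertically without changing horizontal comparisons.

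**Lemma 9.** *Let $p',p'',q',q''$ be cells over the same set, with $(p',q'')$ and $(p'',q')$ full in $(p,q)$. For finite $X\subseteq p$ and $Y\subseteq q$, there are maps $X\to p'$ and $Y\to q'$ that preserve the colour of every pair in $X\times Y$ whose colour occurs in $p'\times q'$.*

*Proof.* Let $p,q$ be $A$-cells, and let $\theta$ be the age of $(p',q')$. It suffices to prove the conclusion for any pair of cells of age $\theta$, so we reuse the letters.

A *configuration* is a tuple of cells $(t,p',p'',q',q'')$ over a set containing $A$ such that:

- $t,p',p''\subseteq p$ and $q',q''\subseteq q$;
- $(p',q'')$ and $(p'',q')$ are full in $(p,q)$;
- $(p',q')$ has age $\theta$ and is decided by $t$.

Configurations exist, since we can take $t=p'$. Let $\Lambda$ be the collection of the sets $\operatorname{Pat}(t,q')$ arising from configurations.

A *frame* is a triple of cells $(s,p_0,q_0)$ over a set containing $A$, with $s\subseteq p$, with $(p_0,q_0)$ full in $(p,q)$, and with $\operatorname{Pat}(s,q_0)\in\Lambda$. Each configuration gives a frame $(t,p'',q')$. By Lemma 5, choose a frame $(s,p_0,q_0)$, over $A_0$ say, whose age is minimal under inclusion.

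*Step 1: place a configuration inside the frame.* Take a configuration with $\operatorname{Pat}(t,q')=\operatorname{Pat}(s,q_0)$, and finitely many elements witnessing its $\kappa$-age. By (F), an element of $G_A$ moves the witnesses from $t,p',p''$ into $p_0$ and those from $q',q''$ into $q_0$. Intersect the images of the five cells with $p_0$ or $q_0$ accordingly. The resulting cells have the same $\kappa$-age, and hence the same age.

We may therefore assume that the configuration is over some $B\supseteq A_0$, with $t,p',p''\subseteq p_0$ and $q',q''\subseteq q_0$. Since $q'$ is full in $q_0$, (F) gives
$$\operatorname{Pat}(s,q')=\operatorname{Pat}(s,q_0)=\operatorname{Pat}(t,q').$$
By Lemma 6, $s$ decides $(t,q')$. Hence $s$ decides $(p',q')$.

*Step 2: use minimality twice.* Some $B$-cell $s'\subseteq s$ satisfies $\operatorname{Pat}(s',q'')=\operatorname{Pat}(s,q_0)$. Otherwise, choose an omitted type for each $B$-cell in $s$. Since $s$ is an $A_0$-cell, these types can be realised as $\operatorname{tp}(x,\bar y_i)$ with a single $x\in s$ and tuples $\bar y_i$ from $q_0$. Move all the $\bar y_i$ into $q''$ by an element of $G_{A_0}$. The cell containing the image of $x$ then realises its omitted type, a contradiction.

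Thus $(s',p',q'')$ is a frame. By minimality it is full in $(s,p_0,q_0)$. In particular,
$$(s',p')\text{ is full in }(s,p_0).\tag{2}$$
By Lemma 7 applied to (2), agreement with a given $x\in p'$ on a finite subset of $s$ follows from agreement on a suitable finite subset of $s'$. Since $s$ decides $(p',q')$, so does $s'$.

Hence $(s',p',p'',q',q'')$ is a configuration and $(s',p'',q')$ is a frame. By minimality again,
$$(s',q')\text{ is full in }(s,q_0).\tag{3}$$

*Step 3: construct the maps.* By (F), assume that $X\subseteq p_0$ and $Y\subseteq q_0$. Call $(x,y)\in X\times Y$ *relevant* if its colour occurs in $p'\times q'$. For each relevant pair, choose $g\in G_{A_0}$ with $(gx,gy)\in p'\times q'$. Choose a finite $Z'\subseteq s'$ witnessing that $s'$ decides $(p',q')$ at $(gx,gy)$, and put $Z_{xy}=g^{-1}Z'\subseteq s$. Let $Z$ be the union of the sets $Z_{xy}$.

By (2), (3) and (B), there are copies $Z^*\subseteq s'$, $X^*\subseteq p'$ and $Y^*\subseteq q'$ such that
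$$Z^*X^*\equiv ZX\quad\text{and}\quad Z^*Y^*\equiv ZY.$$
Let $(x,y)$ be relevant, with $g$ and $Z'$ as above. By (B), some $h\in G_B$ maps $Z_{xy}^*$ to $Z'$, respecting enumerations. Then $hx^*$ and $hy^*$ agree on $Z'$ with $gx$ and $gy$ respectively. Therefore $c(x^*,y^*)=c(gx,gy)=c(x,y)$. ∎

## 4. Proofs of Theorems 1 and 2

Fix distinct colours $c_0,c_1$. Call a pair of cells $(p,q)$ *good* if there is a quantifier-free formula $\varphi(\bar u,\bar v)$ of $(\mathbb Q,<)$ with the following property. For all finite $X\subseteq p$ and $Y\subseteq q$, there are maps $f:X\to\mathbb Q^{|\bar u|}$ and $g:Y\to\mathbb Q^{|\bar v|}$ such that $\varphi(fx,gy)$ is false on pairs of colour $c_0$ and true on pairs of colour $c_1$. We call $(f,g)$ a *code*.

Goodness depends only on the age. Codes can be concatenated. A bounded amount of information about $x$ alone, or about $y$ alone, can be stored in the order type of extra coordinates.

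**Proposition 10.** *Every pair of cells is good.*

*Proof.* Otherwise, by Lemma 5, choose a pair $(p,q)$, over $A$ say, that is not good and has minimal age. Every pair of subcells that is not full in $(p,q)$ is then good. Also $|p|>1$, since otherwise $p\times q$ has only one colour.

*Blocks.* For $a\in p$, the $(A\cup\{a\})$-cells in $p$ and $q$ are the nonempty sets
$$p_i(a)=\{x\in p:c(a,x)=i\},\qquad q_j(a)=\{y\in q:c(a,y)=j\}.$$
The age $\theta_{ij}$ of $(p_i(a),q_j(a))$ does not depend on $a$. Call $(i,j)$ full if this pair is full in $(p,q)$.

By Lemma 8, if $(i,j)$ and $(i,j')$ are full, then $\theta_{hj}=\theta_{hj'}$ for every $h$. The symmetric statement also holds. So the full pairs form blocks $\Gamma_b\times\Delta_b$, for $1\le b\le k$, where the $\Gamma_b$ are pairwise disjoint and so are the $\Delta_b$. Moreover, for $i\in\Gamma_b$ and $j\in\Delta_{b'}$, the age $\theta_{ij}$ depends only on $(b,b')$.

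If $b\ne b'$, this age contains at most one of the colours $c_0,c_1$ between its two cells. Indeed, it is good, and if it contained both colours, Lemma 9 would make $(p,q)$ good.

*A tree.* Given finite $X\subseteq p$ and $Y\subseteq q$, define sets $X_v,Y_v$ indexed by words $v$ over $\{1,\dots,k\}$. Start with $X,Y$ at the empty word. If $X_v$ is empty, stop. Otherwise choose $a_v\in X_v$ and put
$$X_{vb}=\{x\in X_v:c(a_v,x)\in\Gamma_b\},\qquad Y_{vb}=\{y\in Y_v:c(a_v,y)\in\Delta_b\}.$$
The cell $\{a_v\}$ is not full in $p$, so $a_v$ lies in no $X_{vb}$. Hence the process terminates.

Let $v(x)$ be the longest word $v$ with $x\in X_v$, and define $v(y)$ similarly. Store $i(x)=c(a_{v(x)},x)$ in the code of $x$. Store $j(y)=c(a_{v(y)},y)$, when it is defined, in the code of $y$. Then $i(x)$ lies in no $\Gamma_b$, and $j(y)$ lies in no $\Delta_b$.

For $(x,y)\in X\times Y$, let $v$ be the longest common prefix of $v(x)$ and $v(y)$. Note that $a_v$ is defined. Let $b$ and $b'$ be the letters following $v$ in the words $v(x)0$ and $v(y)0$.

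Boundedly many comparisons determine $(b,b')$. For each linear order of $\{0,\dots,k\}$, use one coordinate holding the lexicographic rank of the word. The words are equal exactly when $(b,b')=(0,0)$. Otherwise the comparisons reveal which linear orders put $b$ before $b'$, and this determines $(b,b')$.

We now treat each value of $(b,b')$, with separate coordinates for each of the boundedly many subcases. Unspecified coordinates are arbitrary.

*Case 1: $b,b'\ge1$.* Then $b\ne b'$, and $(b,b')$ already excludes one of $c_0,c_1$.

*Case 2: $b=b'=0$.* Fix the values $i=i(x)$ and $j=j(y)$. For each word $v$, the sets
$$\{x:v(x)=v,\ i(x)=i\}\quad\text{and}\quad\{y:v(y)=v,\ j(y)=j\}$$
lie in a pair of cells of the good age $\theta_{ij}$. As $v$ varies, these sets are disjoint on each side. Their codes therefore combine into one code, using the same formula.

*Case 3: $b=0$ and $b'\ge1$.* Fix $b'$ and the value $i=i(x)$. Choose $a\in p$, $j\in\Delta_{b'}$ and a type-preserving map $e:Y\to q_j(a)$. Such a map exists because $q_j(a)$ is full in $q$.

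For each $x$ with $i(x)=i$, put $Y^x=Y_{v(x)b'}$. Lemma 8, applied over $A\cup\{a_{v(x)}\}$, shows that $\operatorname{tp}(x,Y^x)$ belongs to $\theta_{ij}$. By (B), there is $x^*\in p_i(a)$ with
$$c(x^*,ey)=c(x,y)\quad\text{for all }y\in Y^x.$$
The pair $(p_i(a),q_j(a))$ is good. Compose a code for it with $x\mapsto x^*$ and $e$. This handles all pairs of the subcase, since they satisfy $y\in Y^x$.

*Case 4: $b\ge1$ and $b'=0$.* This is symmetric to Case 3.

Concatenate all these codes. The number of coordinates and the resulting formula do not depend on $X$ or $Y$. So $(p,q)$ is good, a contradiction. ∎

**Proof of Theorem 1.** Apply Proposition 10 to every pair of $\emptyset$-cells and every pair of distinct colours. Concatenate all the maps $f$ and $g$, extended arbitrarily, and also store $1$-types. We obtain an integer $d$ and fixed formulas that recover all colours on any finite $X\subseteq M$ from a suitable map $X\to\mathbb Q^d$. By compactness, $M\preceq(\mathbb Q,<)$.

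If $M$ is unstable, it also codes $(\mathbb Q,<)$. Together with Walsberg's stable and IP cases, this gives the trichotomy. ∎

**Proof of Theorem 2.** Clearly 3 implies 2. If 2 holds, the random graph codes $I$ by the collapse theorem, so 1 holds.

Assume 1, and choose a coding map satisfying equation (1). The type of $f\bar a$ is determined by the types of pairs from $\bar a$, so $I$ is $2$-ary. This is the argument of the arity theorem. Being $\aleph_0$-categorical, $I$ is then interdefinable with a binary finitely homogeneous structure. It is unstable, because a Ramsey structure has a definable linear order [Bo]. By Theorem 1, $I$ is equivalent to $(\mathbb Q,<)$ if it is NIP, and to the random graph otherwise. The collapse theorem gives 3 and the characterisation of its first alternative.

In the NIP case, choose a coding map $f:I\to\mathbb Q^d$ satisfying equation (1). Define $(x,i)\le(y,j)$ by $f_i(x)\le f_j(y)$. This total preorder is invariant under $\operatorname{Aut}(I)$, hence $\emptyset$-definable. By quantifier elimination in $(\mathbb Q,<)$, it defines all relations of $I$ without quantifiers. ∎

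## 5. The width of the hierarchy

A *tree on* a finite set $X$ is a rooted tree with leaf set $X$ in which each internal node has exactly two children, a left one and a right one. Write $X'$ for the set of internal nodes. If $X$ is nonempty, then $|X'|=|X|-1$. A subset of $X$ inherits a tree, whose internal nodes are the meets $x\wedge y$ of its distinct elements. Copies of trees are understood in this sense.

The next proof follows the standard argument for unlabelled trees; see [BP].

**Lemma 11.** *For a finite alphabet $\Sigma$, trees with internal nodes labelled by $\Sigma$ have the Ramsey property.*

*Proof.* We colour copies of $A$ with $r$ colours and seek a monochromatic copy of $B$. Use induction on $|A|$. If $A$ is a single leaf, repeatedly substitute $B$ for every leaf. Otherwise, let $A$ have root label $\sigma$ and subtrees $A_0,A_1$.

First, for every $E$ there is $D$ such that every colouring in $D$ admits a copy of $E$ in which the colour of a copy of $A$ depends only on its root. We prove this by induction on $E$, the case of a leaf being trivial. Let $D_0,D_1$ work for the two subtrees of $E$. The hypothesis on $A_0,A_1$ and the product Ramsey argument give trees $\widetilde D_0,\widetilde D_1$ such that any $r$-colouring of pairs of copies of $A_0,A_1$ is constant within some copies of $D_0,D_1$. Join $\widetilde D_0,\widetilde D_1$ under a root labelled like that of $E$. This tree works.

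Second, there is $E$ such that every $r$-colouring of its $\sigma$-nodes admits a copy of $B$ whose $\sigma$-nodes all have one colour. Label the levels of the infinite binary tree periodically by all of $\Sigma$. For any colouring of its $\sigma$-nodes, there are a node $u$ and a colour that occurs among the descendants of every descendant of $u$. We can then embed $B$ greedily. By compactness, a finite initial part of the tree suffices.

Apply the first statement to the tree $E$ given by the second. ∎

Call a class $\mathcal K$ *admissible* if it is a hereditary Ramsey class of finite ordered structures in a finite relational language, has joint embedding and a nonempty member, and allows *duplication*. Duplication means that for $x\in C\in\mathcal K$ there is a one-point extension $C\cup\{x'\}\in\mathcal K$ in which replacing $x$ by $x'$ gives an embedding of $C$. Repeated duplication gives:

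**(D)** For any map $\ell$ from a finite set $V$ to $C\in\mathcal K$, there is a $\mathcal K$-structure on $V$ such that $\ell$ is an embedding on every subset on which it is injective.

The class $\mathcal{LO}$ of linear orders is admissible. So is the class $\mathcal H_k$ of ordered $k$-uniform hypergraphs, by the Nešetřil–Rödl theorem [NR]. Hereditary Ramsey classes with joint embedding have amalgamation [Ne], so admissible classes have Fraïssé limits.

Let $T_\alpha(\mathcal K)$ consist of the finite sets $X$ equipped with a tree, a labelling $X'\to\{1,\dots,\alpha\}$, and an arbitrary $\mathcal K$-structure on $X'$. The relations on $X$ are the leaf order, the ternary relation describing the tree, the label of $x\wedge y$, and the relations $R(x_1\wedge y_1,\dots,x_m\wedge y_m)$ for $R$ in the language of $\mathcal K$. Write $T=T_1$.

**Lemma 12.** *If $\mathcal K$ is admissible, so is $T_\alpha(\mathcal K)$.*

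*Proof.* Heredity is clear. To duplicate a leaf, replace it by two sibling leaves, and extend the structure on internal nodes arbitrarily to the new node. For joint embedding, join two trees under a new root, and use joint embedding in $\mathcal K$ and (D).

For the Ramsey property, let $A,B\in T_\alpha(\mathcal K)$ have node structures $A',B'\in\mathcal K$. Choose a nonempty $C\in\mathcal K$ with $C\to(B')^{A'}_r$, and put $\Sigma=\{1,\dots,\alpha\}\times C$. An embedding $e:A'\to C$ makes $A$ a $\Sigma$-labelled tree $A^e$. Define $B^f$ similarly, and let $E$ be a $\Sigma$-labelled tree containing every $B^f$.

Apply Lemma 11 once for each $e$. This gives $D$ such that any $r$-colouring of the copies of all the $A^e$ admits a copy of $E$ in which the colour depends only on $e$. Use (D) to put a $\mathcal K$-structure on $D'$ according to the $C$-labels. Every copy of $A^e$ or $B^f$ in $D$ is now a copy of $A$ or $B$, respectively.

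A colouring of the copies of $A$ in $D$ therefore yields a copy of $E$ and a colouring of the embeddings $A'\to C$. Choose $f:B'\to C$ monochromatic for the latter. The copy of $B^f$ in that copy of $E$ is monochromatic. ∎

Write $X^{(j)}$ for the $j$-fold iterate of $X\mapsto X'$. It has $\max(|X|-j,0)$ elements. There are at most $n!\,4^n$ trees on $n$ given points.

We also use a counting test for NIP. If a quantifier-free formula has IP, its finite sublanguage has $2^{\Omega(n^2)}$ quantifier-free $n$-types. So a structure with quantifier elimination is NIP if each finite sublanguage has $2^{O(n\log n)}$ such types.

**Proof of Theorem 3(b).** The limit of $T^m(\mathcal{LO})$ is a finitely homogeneous Ramsey structure, and it is NIP by the counting test. If $|X|=m+2$, then $X^{(m)}$ has two elements. Reversing their order changes the type of $X$, but not that of any proper subset. So the limit is not $m$-ary. By the collapse theorem and equation (1), it is not coded in any $m$-ary structure. ∎

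**Proof of Theorem 3(a).** Fix $r$. For $i=r,r-1,\dots,1$, let $I_i$ be the limit of $T^{j_i}(\mathcal H_{i+1})$, where $j_i$ is at least the arity of the language of every $I_h$ with $h>i$. Then $I_i$ has $2^{O(n^{i+1})}$ types of $n$-tuples.

For nonempty $S\subseteq\{1,\dots,r\}$, let $I_S$ be the full product of the $I_h$ with $h\in S$. It is a finitely homogeneous Ramsey structure [Bo], and a type in it is given by the types of the projections. Clearly $S\subseteq S'$ implies $I_S\preceq I_{S'}$. For the converse, it suffices to show that $I_i\not\preceq I_S$ when $i\notin S$.

Suppose that $f:I_i\to I_S^d$ satisfies equation (1). On an $n$-element set $X$, fix everything except the hyperedges on $X^{(j_i)}$. Varying these gives
$$2^{\binom{n-j_i}{i+1}}$$
types that agree on all subtuples of length at most $j_i$.

Consider their images under $f$. The projections to each $I_h$ with $h>i$ all have the same type, by the choice of $j_i$. The projections to the factors with $h<i$ have only $2^{O(n^i)}$ possible types altogether. For large $n$, this contradicts equation (1).

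Thus $I_S\preceq I_{S'}$ if and only if $S\subseteq S'$. Every partial order on $r$ points embeds in the nonempty subsets of $\{1,\dots,r\}$, through its principal down-sets. ∎

**Proof of Theorem 3(c).** For a sequence $\alpha=(\alpha_j)_{j\ge1}$ of positive integers, let $\mathcal K_\alpha$ consist of finite sets $X$ with a tree on every $X^{(j)}$ and labellings $X^{(j)}\to\{1,\dots,\alpha_j\}$ for $j\ge1$.

Its truncation at depth $j$ is $T_{\alpha_1}\cdots T_{\alpha_j}(\mathcal{LO})$, where $X^{(j)}$ carries its leaf order. Every member of the truncation expands to a member of $\mathcal K_\alpha$, and does so uniquely if it has at most $j$ elements. Hence $\mathcal K_\alpha$ inherits joint embedding and the Ramsey property.

Its limit $J_\alpha$ has at most
$$F(n)\prod_{j<n}\alpha_j^{\,n},\qquad\text{where }F(n)=n^n(n!\,4^n)^n,$$
types of $n$-tuples, and at least $\alpha_j$ types of $(j+1)$-tuples. In particular it is $\aleph_0$-categorical. It is NIP by the counting test.

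Choose $j_1<j_2<\cdots$ with $j_{i+1}\ge n_i:=i(j_i+1)$. Then choose integers
$$\beta_i>F(n_i)\prod_{h<i}\beta_h^{\,n_i}.$$
For a set $S$ of positive integers, let $J_S=J_\alpha$, where $\alpha_{j_i}=\beta_i$ for $i\in S$ and all other $\alpha_j$ equal $1$.

Suppose that $J_S\preceq J_{S'}$ using $d$ coordinates. Then $J_S$ has at most as many $n$-types as $J_{S'}$ has $dn$-types. If $i\in S\setminus S'$ and $i\ge d$, taking $n=j_i+1$ gives
$$\beta_i\le F(n_i)\prod_{h<i}\beta_h^{\,n_i},$$
a contradiction. So $S\setminus S'$ is finite.

An almost disjoint family of $2^{\aleph_0}$ infinite sets now gives the antichain. There are only $2^{\aleph_0}$ countable structures in countable languages, up to isomorphism and renaming of symbols, so no antichain is larger. ∎

## References

- **[Bo]** M. Bodirsky, *Ramsey classes: examples and constructions*, Surveys in Combinatorics 2015.
- **[BBM]** M. Bodirsky, B. Bodor, P. Marimon, *Taking model-complete cores*, arXiv:2512.21278.
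- **[BP]** M. Bodirsky, D. Piguet, *Finite trees are Ramsey under topological embeddings*, preprint, 2010.
- **[GH]** V. Guingona, C. D. Hill, *On positive local combinatorial dividing-lines in model theory*, arXiv:1702.06102.
- **[MPT]** N. Meir, A. Papadopoulos, P. Touchard, *Generalised indiscernibles, dividing lines, and products of structures*, arXiv:2311.05996.
- **[Ne]** J. Nešetřil, *Ramsey classes and homogeneous structures*, Combin. Probab. Comput. 14 (2005).
- **[NR]** J. Nešetřil, V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977).
- **[OS]** A. Onshuus, P. Simon, *Dependent finitely homogeneous rosy structures*, arXiv:2107.02727.
- **[S1]** P. Simon, *Distal and non-distal NIP theories*, Ann. Pure Appl. Logic 164 (2013).
- **[S2]** P. Simon, *NIP ω-categorical structures: the rank 1 case*, arXiv:1807.07102.
- **[W1]** E. Walsberg, *Notes on trace equivalence*, arXiv:2101.12194.
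- **[W2]** E. Walsberg, *Trace definability I: preservation and characterizations*, arXiv:2504.05566.
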